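# Exact addition laws of momenta and Hopf algebras in Poincaré-invariant models

Claude

*Autonomous unpublished manuscript*

**Abstract**

If the Poincaré algebra is undeformed, the relativity principle allows an addition law of momenta with four free parameters at order $1/M^2$, and Snyder-type geometries reproduce only part of this freedom. We determine, to all orders in $1/M$, which Lorentz-invariant laws descend from a coassociative Hopf algebra with finitely many generators in which the four-momenta form a closed sector. They make up two explicit families, one projective and one conformal, and the minimal number of generators is 4, 5, 10, 15, 19, 20 or 24. All four parameters are realized exactly, and for generic values 24 generators are necessary and sufficient. Every other law generates at least all volume-preserving vector fields on momentum space. This happens for every Snyder-type space except the Snyder and commutative ones.

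## 1. Introduction

An observer-independent mass scale $M$, such as is expected in quantum gravity, can enter particle kinematics through a nonlinear addition law of momenta. This possibility has been studied in doubly special relativity [1], in relative locality [2], and in noncommutative geometry, where the law is encoded in the coproduct of a Hopf algebra [3]. The constraints that the relativity principle places on it have been worked out at first [4] and second [5] order in $1/M$.

Ivetić, Mignemi and Samsarov [6] considered deformations that respect the linear action of the Lorentz group. They found that two-particle boosts remain standard, while the addition law contains four free parameters at order $1/M^2$. The Snyder model [7,8] accounts for one of them at fixed $M$. They asked whether more general Hopf-algebraic models can produce all four, and suggested that noncommuting momenta might help.

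Later work gave partial answers. The Snyder-type spaces of ref. [9] yield two parameters, but their coproduct is in general not coassociative. Girelli and Livine [10] obtained a true Hopf algebra for the Snyder model by adding six tensorial momenta, and this extended model was developed in [11,12]. Dropping the tensorial momenta from its most general realization gives a three-parameter law at leading order (eq. (47) of [11]). To our knowledge, the remaining parameter has not been obtained, and it is not known which laws admit an extension like that of [10].

In this paper we answer both questions to all orders. We find in closed form all the Lorentz-invariant laws with such an extension, and show that they contain the whole four-parameter family, with commuting momenta. They are also exactly the laws for which an arbitrarily large system of particles enters the total momentum through a bounded number of quantities.

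Two of our tools are classical. The description of a nonassociative product by the group generated by its left translations is standard in loop theory [13]. The Lie algebras that we encounter belong to the classification of primitive algebras of vector fields begun by Lie and Cartan [14], and are related to Ogievetsky's theorem on the closure of the affine and conformal algebras [15]. We rederive the part we need, because the normal forms must be reached without spoiling Lorentz invariance. The new results are those on the addition laws.

In sect. 2 we define associative extensions, and in sect. 3 we relate them to composite systems and to a Lie algebra. The possible algebras are found in sect. 4 and the corresponding laws in sect. 5. Sect. 6 treats the four-parameter law, and sect. 7 the Snyder-type models and other examples.

## 2. Addition laws and their extensions

We work in four dimensions with formal power series in the momenta, and set $M=1$. The most general Lorentz-invariant law with $p\oplus0=p$ and $0\oplus q=q$ is

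$$p\oplus q=u(p^2,p\cdot q,q^2)\,p+w(p^2,p\cdot q,q^2)\,q,\qquad u(p^2,0,0)=w(0,0,q^2)=1.\tag{1}$$

It satisfies the relativity principle with undeformed boosts, and has $j(j+3)$ free parameters at order $1/M^{2j}$. In the notation of [6], the leading terms are

$$p\oplus q=p+q+(\beta_2\,p\cdot q+\beta_3q^2)\,p+(\gamma_2\,p\cdot q+\gamma_3p^2)\,q+\dots\tag{2}$$

By a *change of basis* we mean a map $F(p)=h(p^2)\,p$ with $h(0)=1$. It turns the law into $F(F^{-1}p\oplus F^{-1}q)$, and shifts $(\beta_2,\beta_3,\gamma_2,\gamma_3)$ by $h'(0)\,(2,1,2,1)$. The invariant combinations are therefore

$$\kappa=\gamma_2-2\beta_3,\qquad a=\gamma_3-\beta_3,\qquad b=\beta_2-\gamma_2.\tag{3}$$

The laws of [9,11] all have $a+b=0$.

Consider now extended momenta $P=(p,k)$, with $N$ components in total, and an associative composition $P\circ P'$ with unit $0$. This is the same as a Hopf algebra of power series in $N$ commuting generators, with $\Delta P=(P\otimes1)\circ(1\otimes P)$. We call it an *extension* of (1) if the four-momentum of $(p,0)\circ(q,0)$ is $p\oplus q$.

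We call the extension *closed* if the four-momentum of $P\circ(q,l)$ does not depend on $l$. In Hopf-algebraic terms, the functions of $p_\mu$ then form a left coideal subalgebra. Denoting this four-momentum by $\Phi(P,q)$, associativity gives

$$\Phi(P\circ P',q)=\Phi\big(P,\Phi(P',q)\big),\qquad p\oplus q=\Phi\big((p,0),q\big).\tag{4}$$

The coset construction of [10] is closed, with $N=10$. A law that admits a closed extension with finite $N$ will be said to be of *finite type*.

Some condition of this kind is needed, because otherwise every law has an extension. To see this, take a vector $s$, a symmetric tensor $v$, and tensors $t$, $z$ of the same type as $s\otimes s$, $v\otimes s$, with the associative composition

$$(s,v,t,z)\circ(s',v',t',z')=(s+s',\ v+v',\ t+t'+s\otimes s',\ z+z'+v\otimes s').\tag{5}$$

The product of $(p,p\otimes p,0,0)$ and $(q,q\otimes q,0,0)$ has $s=p+q$, $t=p\otimes q$ and $z=p\otimes p\otimes q$.

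Consider a monomial of degree $i\ge1$ in $p$ and $j\ge1$ in $q$. If $i-j$ is 0 or 1, it is a product of components of $t$ and $z$. Otherwise it is reduced to these cases by repeatedly replacing one factor $p$ by $s-q$ (if $i>j+1$) or one factor $q$ by $s-p$ (if $i<j$). Hence $p\oplus q=s+f(s,t,z)$ with $f(s,0,0)=0$. Taking $s+f$ as four-momentum and $k=(v-s\otimes s,t,z)$, we obtain an extension of (1).

Thus a single Hopf algebra with $4+10+16+40=70$ generators reproduces every law (1) to all orders, if the extra momenta may simply be discarded. From now on we consider closed extensions.

## 3. Composite systems

The effect of a system of $n$ particles on a further momentum $q$ is described by

$$\Lambda_n(q)=p_1\oplus\big(p_2\oplus(\dots\oplus(p_n\oplus q))\big).\tag{6}$$

Let $r_n$ be the number of functionally independent coefficients in its expansion in powers of $q$. More precisely, $r_n$ is the rank of the vectors $\partial\Lambda_n/\partial p_i^\mu$ over the field $\mathbb F_n$ of quotients of power series in $p_1,\dots,p_n$. In special relativity $r_n=4$. For a law with a closed extension, (4) shows that $\Lambda_n$ depends on the $p_i$ only through $(p_1,0)\circ\dots\circ(p_n,0)$, so that $r_n\le N$.

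To obtain a lower bound, define vector fields $Y_\mu(p)$ on $q$-space by

$$\frac{\partial(p\oplus q)}{\partial p^\mu}=Y_\mu^{\ \nu}(p,q)\,\frac{\partial(p\oplus q)}{\partial q^\nu},\qquad Y_\mu(p)=Y_\mu^{\ \nu}\partial_\nu=\sum_\alpha p^\alpha\,Y_{\mu\alpha},\tag{7}$$

where $\partial_\nu=\partial/\partial q^\nu$ and $\alpha$ is a multi-index. Let $\mathfrak g$ be the Lie algebra generated by the $Y_{\mu\alpha}$. We take it to be *complete*: it contains any field that agrees with its elements to arbitrarily high order. A change of basis maps $\mathfrak g$ onto the algebra of the new law.

Write $\Lambda_{n+1}=p_0\oplus\Lambda_n$, and multiply its derivatives by the inverse of the matrix $\partial(p_0\oplus q')/\partial q'$ at $q'=\Lambda_n$. The derivatives with respect to $p_1,\dots,p_n$ become those of $\Lambda_n$. Those with respect to $p_0$ become the fields $Y_\mu(p_0)$ evaluated at $\Lambda_n$. Hence $r_{n+1}\ge r_n$.

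Suppose that $r_{n+1}=r_n$. Then the new vectors are linear combinations of the old ones. This is expressed by the vanishing of minors whose other columns do not contain $p_0$, so it holds for each Taylor coefficient in $p_0$ separately. For every $Z=Y_{\mu\alpha}$ there is therefore a combination $\xi_Z$ of the $\partial/\partial p_i^\mu$, with coefficients in $\mathbb F_n$, such that $\xi_Z\Lambda_n=Z(\Lambda_n)$.

The chain rule gives $[\xi_Z,\xi_{Z'}]\Lambda_n=[Z,Z'](\Lambda_n)$, so the same property holds for all commutators. Moreover, fields that are linearly independent over $\mathbb R$ are independent over $\mathbb F_n$ when evaluated at $\Lambda_n$. Indeed, in a linear relation one can clear denominators, substitute $q=\Lambda_n^{-1}(q')$ and expand in the $p_i$. It follows that $\dim\mathfrak g\le r_n$.

We have shown that $r_n$ increases strictly as long as it is smaller than $\dim\mathfrak g$. Since $r_1=4$, this gives

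$$r_n\ge\min(n+3,\dim\mathfrak g),\qquad \dim\mathfrak g\le\sup_n r_n\le N.\tag{8}$$

## 4. Algebras of vector fields on momentum space

Let $J_{\mu\nu}=q_\mu\partial_\nu-q_\nu\partial_\mu$, $D=q^\mu\partial_\mu$ and $K_\mu=2q_\mu D-q^2\partial_\mu$. By Lorentz invariance $[J_{\mu\nu},\mathfrak g]\subset\mathfrak g$. Therefore $\mathfrak k=\mathfrak g+so(1,3)$ is a complete Lie algebra, in which $\mathfrak g$ is an ideal. It contains the fields $X_\mu=Y_\mu(0)$, which by covariance have the form

$$X_\mu=\varphi_1(q^2)\,\partial_\mu+\varphi_2(q^2)\,q_\mu D,\qquad\varphi_1(0)=1.\tag{9}$$

Two special bases are associated with fields of this form. A change of basis multiplies $\varphi_1$ by $h$, so there is a unique *normal basis* in which $\varphi_1=1$. In that basis

$$[X_\mu,X_\nu]=-\varphi_2(q^2)\,J_{\mu\nu}.\tag{10}$$

There is also a unique *unimodular basis* in which ${\rm div}\,X_\mu=0$. To see this, write $y=q^2$ and ${\rm div}\,X_\mu=\chi(y)q_\mu$. The measure $\rho(y)\,d^4q$ is invariant under the $X_\mu$ if and only if $\chi\rho+2(\varphi_1+y\varphi_2)\rho'=0$, which has a unique solution with $\rho(0)=1$. The Jacobian of a change of basis is $(y^2h^4)'/2y$, and it equals $\rho$ for a unique $h$.

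We first determine the leading terms of the elements of $\mathfrak k$. Let $W_m$ be the space of fields with homogeneous coefficients of degree $m+1$, and let $\mathfrak k_m\subset W_m$ be spanned by the lowest terms of elements of $\mathfrak k$. These spaces do not depend on the basis and obey $[\mathfrak k_m,\mathfrak k_l]\subset\mathfrak k_{m+l}$. By (9), $\mathfrak k_{-1}$ contains all the $\partial_\mu$, so the first derivatives of an element of $\mathfrak k_m$ lie in $\mathfrak k_{m-1}$.

Under the Lorentz algebra, $W_0=gl(4)$ splits into three inequivalent irreducible parts: antisymmetric, trace and symmetric traceless. Hence $\mathfrak k_0$ is $so(1,3)$, $so(1,3)+\mathbb RD$, $sl(4)$ or $gl(4)$.

In the first two cases the elements of $\mathfrak k_0$ satisfy the Killing or the conformal Killing equation. These equations are of first order with constant coefficients, so a homogeneous field of degree at least two satisfies them if its derivatives do. By induction they hold on every $\mathfrak k_m$. The Killing fields are spanned by $\partial_\mu$ and $J_{\mu\nu}$, and the conformal ones include in addition $D$ and $K_\mu$. Thus $\mathfrak k_m=0$ for $m\ge1$, except that in the second case $\mathfrak k_1$ may be spanned by the $K_\mu$.

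In the last two cases we use the standard decomposition $W_m=S_m\oplus T_m$ into two inequivalent irreducible representations of $sl(4)$ [16]. Here $S_m$ consists of the divergence-free fields, and $T_m$ of the polynomial multiples of $D$. There are four possibilities for $\mathfrak k_1$.

* If $\mathfrak k_1=0$, all higher $\mathfrak k_m$ vanish.
* If $\mathfrak k_1=T_1$, then $\mathfrak k_2=0$. Otherwise $\mathfrak k_2$ would contain $(q^0)^3\partial_1$ or $(q^0)^2D$, and each has a derivative proportional to $(q^0)^2\partial_1\notin T_1$.
* If $\mathfrak k_1=S_1$, then $\mathfrak k_m=S_m$ for all $m\ge1$. The inclusion $\mathfrak k_m\subset S_m$ follows by induction, differentiating the divergence. The opposite one follows by induction from irreducibility and $[(q^0)^2\partial_1,(q^1)^{m+1}\partial_3]=(m+1)(q^0)^2(q^1)^m\partial_3$.
* If $\mathfrak k_1=W_1$, then $\mathfrak k_m=W_m$ for all $m\ge1$. It contains $S_m$ by the previous commutator, and is larger because ${\rm div}\,[q^0D,Z]=-5Z^0$ for divergence-free $Z$.

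The derivatives of $T_1$ are not traceless, so the second and fourth possibilities require $\mathfrak k_0=gl(4)$.

We now show that in each case a change of basis brings $\mathfrak k$ to a standard form.

(i) Let $D\in\mathfrak k_0$. Take an element of $\mathfrak k$ with lowest term $D$, and project each of its homogeneous terms on its Lorentz-invariant part. By complete reducibility the result agrees with an element of $\mathfrak k$ to any finite order, and hence belongs to $\mathfrak k$. It has the form $e(q^2)D$ with $e(0)=1$, and becomes $D$ under the change of basis that solves $1+2yh'/h=1/e$. Since $[D,Z]=mZ$ on $W_m$, the algebra then contains the homogeneous terms of all its elements. It is therefore the (completed) sum of the $\mathfrak k_m$.

(ii) Let $\mathfrak k_0=so(1,3)$. Then $\mathfrak k$ is spanned by $J_{\mu\nu}$ and $X_\mu$. In the normal basis, (10) forces $\varphi_2$ to be constant.

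(iii) Let $\mathfrak k_0=sl(4)$ and $\mathfrak k_1=0$. The fields that vanish at the origin form a subalgebra $\mathfrak h\simeq sl(4)$, which has an invariant four-dimensional complement $V$. The representation $\Lambda^2V$ is irreducible of dimension six and does not occur in $\mathfrak h\oplus V$, so $V$ is abelian. Since $J_{\mu\nu}\in\mathfrak h$, the space $V$ is spanned by fields of the form (9). By (10) these become the $\partial_\mu$ in their normal basis. The elements of $\mathfrak h$ then have constant derivatives, and so are linear.

(iv) Let $\mathfrak k_0=sl(4)$ and $\mathfrak k_1=S_1$, and use the unimodular basis. Every $Z\in\mathfrak k$ is a combination of the $X_\mu$ plus a field that vanishes at the origin and has traceless linear part. Hence ${\rm div}\,Z$ vanishes at $q=0$. Also, $X_\mu({\rm div}\,Z)={\rm div}\,[X_\mu,Z]$. A nonzero divergence of minimal order would thus produce one of lower order, so all divergences vanish. Since $\mathfrak k_m=S_m$ and $\mathfrak k$ is complete, it contains all divergence-free fields.

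It follows that, in a suitable basis, a finite-dimensional $\mathfrak k$ is spanned by one of the sets

$$\begin{aligned}
&J_{\mu\nu},\ \ \partial_\mu+\kappa\,q_\mu D&&\text{Poincaré }(\kappa=0),\ so(1,4)\text{ or }so(2,3),\\
&\partial_\mu,\ J_{\mu\nu},\ D&&\text{Weyl},\\
&\partial_\mu,\ J_{\mu\nu},\ D,\ K_\mu&&\text{conformal, }so(2,4),\\
&\partial_\mu,\ \ q^\mu\partial_\nu-\tfrac14\delta^\mu_\nu D&&\text{special affine},\\
&\partial_\mu,\ \ q^\mu\partial_\nu&&\text{affine},\\
&\partial_\mu,\ \ q^\mu\partial_\nu,\ \ q^\mu D&&\text{projective, }sl(5).
\end{aligned}\tag{11}$$

An infinite-dimensional $\mathfrak k$ is the algebra SVect of divergence-free fields, the algebra CSVect of fields with constant divergence, or the algebra Vect of all fields.

Except in the Poincaré and Weyl cases, the $J_{\mu\nu}$ lie in a simple subalgebra of $\mathfrak k$ of dimension greater than six. Its intersection with $\mathfrak g$ is an ideal of codimension at most six, and hence the whole subalgebra. In all these cases $\mathfrak g=\mathfrak k$.

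## 5. Classification of the addition laws

Suppose that $\mathfrak g$ is finite-dimensional. By (11), in a suitable basis it is the algebra of a matrix group $\mathcal G$ of projective or conformal transformations.

Contracted with $p^\mu$, eq. (7) determines $p\oplus q$ order by order in $p$, starting from $0\oplus q=q$. It is solved by $p\oplus q=\sigma(p)\,q$, where $\sigma(p)\in\mathcal G$ is the ordered exponential, for $0\le\lambda\le1$, of the matrices that represent $p^\mu Y_\mu(\lambda p)$. Conversely, if all maps $q\mapsto p\oplus q$ belong to a group, the $Y_{\mu\alpha}$ belong to its algebra.

Near the identity, projective and conformal transformations can be written uniquely as

$$q\mapsto\frac{c+\Omega q}{1-d\cdot q},\qquad\qquad q\mapsto c+\Omega\,\frac{q-q^2d}{1-2d\cdot q+d^2q^2},$$

where in the second case $\Omega$ is a multiple of a Lorentz matrix. For $\sigma(p)$ we have $c=p$. Uniqueness and Lorentz invariance require that $d$ be proportional to $p$ and that $\Omega^\mu_{\ \nu}=A\delta^\mu_\nu+Bp^\mu p_\nu$. This matrix is a multiple of a Lorentz matrix only if $B(2A+Bp^2)=0$, that is, $B=0$. We obtain the projective laws

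$$p\oplus q=\frac{A(p^2)\,q+\big[1+B(p^2)\,p\cdot q\big]\,p}{1-C(p^2)\,p\cdot q},\qquad A(0)=1,\tag{12}$$

and the conformal laws

$$p\oplus q=p+G(p^2)\,\frac{q-H(p^2)\,q^2\,p}{1-2H(p^2)\,p\cdot q+H(p^2)^2\,p^2q^2},\qquad G(0)=1.\tag{13}$$

For arbitrary functions $A,B,C$ or $G,H$ these are of the form (1), and have finite-dimensional $\mathfrak g$.

They also have a closed extension with $N=\dim\mathfrak g$. Write the elements of $\mathcal G$ near the identity as $\sigma(p)\tau(k)$, where $\tau(k)$ runs over the stabilizer of the origin. The four-momentum of an element is then the image of the origin. That of a product $TT'$ is $Tp'$, which is independent of $k'$. Thus the second chain of inequalities in (8) is saturated.

Expanding (12) and (13), the invariants (3) are respectively

$$(\kappa,a,b)=\big(C(0),\,A'(0),\,B(0)\big),\qquad(\kappa,a,b)=\big(4H(0),\,G'(0)+H(0),\,-2H(0)\big).\tag{14}$$

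For (12) one has $X_\mu=\partial_\mu+\kappa q_\mu D$, so the basis is normal. For (13), $X_\mu=\partial_\mu+\frac\kappa4K_\mu$. Since the normal basis is unique, two different laws of the same family are never related by a change of basis.

It remains to identify $\mathfrak g$. For (13), $\mathfrak k$ lies in the conformal algebra, and so is one of the first three entries of (11). For (12) it is not conformal, because $K_\mu\notin T_1$. All the other entries are written in the normal basis, so $\mathfrak k$ already has its standard form.

Accordingly, for (12) $\mathfrak k$ lies in the affine algebra when $C=0$, and in the special affine one when also $\det\Omega=A^3(A+Bp^2)=1$. It lies in the Weyl algebra when $B=C=0$. In that case $Y_\mu=A^{-1}\big(\partial_\mu+(\partial A/\partial p^\mu)D\big)$, so $\mathfrak g$ is spanned by the $\partial_\mu$, together with $D$ if $A\ne1$.

Finally, the algebras $so(1,4)$ and $so(2,3)$ preserve the form $\kappa q^2+(q^4)^2$ in homogeneous coordinates. The map (12) preserves it up to a factor if and only if

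$$A^2=1+\kappa p^2,\qquad C=\kappa(A+Bp^2),\qquad\kappa B(2A+Bp^2)+C^2=0.$$

For $\kappa\neq0$ the unique solution is

$$A=\sqrt{1+\kappa p^2},\qquad B=-\frac{\kappa}{1+A},\qquad C=\kappa,\tag{15}$$

which is the known Snyder law [8,10].

We collect the results in a table. A law belongs to the first row whose condition it satisfies in some basis, and the last column follows from (14).

| $\mathfrak g$ | $N$ | Law | Leading order |
|---|---|---|---|
| $\mathbb R^4$ | 4 | $p+q$ | $\kappa=a=b=0$ |
| $\mathbb R^4\rtimes\mathbb R$ | 5 | $p+A(p^2)q$ | $\kappa=b=0$ |
| $so(1,4)$, $so(2,3)$ | 10 | (12) with (15) | $a=-b=\kappa/2\ne0$ |
| $so(2,4)$ | 15 | (13) | $b=-\kappa/2$ |
| $\mathbb R^4\rtimes sl(4)$ | 19 | (12), $C=0$, $A^3(A+Bp^2)=1$ | $\kappa=0$, $b=-4a$ |
| $\mathbb R^4\rtimes gl(4)$ | 20 | (12), $C=0$ | $\kappa=0$ |
| $sl(5)$ | 24 | (12) | no constraint |

The first row contains the laws obtained from auxiliary linear momenta [17]. Together with (8), we have proved the following.

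*A Lorentz-invariant addition law is of finite type if and only if, after a change of basis, it has the form (12) or (13). The minimal number of generators is then the $N$ of the table, and $r_n=N$ for large $n$. For every other law $r_n\ge n+3$, and $\mathfrak g$ is SVect, CSVect or Vect.*

The three infinite cases are distinguished by $\mathcal J=\det[\partial(p\oplus q)/\partial q]$. From (7),

$$\frac{\partial\mathcal J}{\partial p^\mu}=\mathcal J\,{\rm div}\,Y_\mu+Y_\mu\mathcal J,\qquad\mathcal J|_{p=0}=1.\tag{16}$$

Hence the ${\rm div}\,Y_\mu$ vanish exactly when $\mathcal J=1$, and are independent of $q$ exactly when $\mathcal J$ is. The standard forms of SVect and CSVect occur in the unimodular basis, since a constant ${\rm div}\,X_\mu$ vanishes by covariance. In that basis, a law not of finite type therefore has $\mathfrak g={\rm SVect}$ if $\mathcal J=1$, CSVect if $\mathcal J$ is a nonconstant function of $p^2$, and Vect otherwise.

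## 6. Four-parameter law and Hopf algebra

Given any $\beta_2,\beta_3,\gamma_2,\gamma_3$, define $\kappa,a,b$ by (3) and, restoring $M$, set

$$p\oplus q=\frac{(1+a\,p^2/M^2)\,q+(1+b\,p\cdot q/M^2)\,p}{1-\kappa\,p\cdot q/M^2}.\tag{17}$$

Its leading coefficients are $(b+\kappa,0,\kappa,a)$. The change of basis $h=1+\beta_3p^2/M^2$ turns them into $(\beta_2,\beta_3,\gamma_2,\gamma_3)$.

The corresponding Hopf algebra is that of the functions of a matrix $T\in SL(5,\mathbb R)$ near the identity, with

$$\Delta T^I_{\ L}=T^I_{\ K}\otimes T^K_{\ L},\qquad\varepsilon(T)=1,\qquad S(T)=T^{-1}.$$

The four-momenta are $p^\mu=T^\mu_{\ 4}/T^4_{\ 4}$, and their coproduct is

$$\Delta p^\mu=\frac{T^\mu_{\ \nu}\otimes p^\nu+T^\mu_{\ 4}\otimes1}{T^4_{\ \nu}\otimes p^\nu+T^4_{\ 4}\otimes1}.\tag{18}$$

The Lorentz generators act on $T$ by conjugation and have primitive coproduct, so the Poincaré algebra is undeformed. The law (12), and in particular (17), is obtained by evaluating the first factor of (18) on

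$$\sigma(p)\propto\begin{pmatrix}A\delta^\mu_\nu+Bp^\mu p_\nu&p^\mu\\-Cp_\nu&1\end{pmatrix}.\tag{19}$$

The coordinates $X_\mu=\partial_\mu+\kappa q_\mu D$ obey the Snyder algebra for all $a$ and $b$. These two parameters enter only through the choice of $\sigma$, which is why they are missed if the law is derived from the commutators of the coordinates alone.

The number of generators required by given leading coefficients can be read from the table. The constraints in its last column are necessary. They are also sufficient, since by (14) the remaining free parameters in each row can be chosen at will. For the row $N=19$, for example, one takes $A=1+ap^2$ and $B=(A^{-3}-A)/p^2$. The minimum is thus given by the first row whose constraints hold. This answers the question of ref. [6]:

*Every law (2) is the leading order of an exact law that descends from a coassociative Hopf algebra with commuting momenta. A closed extension with 24 generators always suffices, and 24 are necessary exactly when $\gamma_2\ne2\beta_3$ and $2\beta_2\ne\gamma_2+2\beta_3$.*

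The agreement with the relativity principle does not persist at higher orders. At order $1/M^{2j}$, the family (12) has at most four new parameters, one each from $A$, $B$, $C$ and $h$, and the family (13) has at most three. The general law has $j(j+3)$. Already at order $1/M^4$, where there are ten, a generic law cannot be completed to one of finite type.

The exact form also allows kinematical constraints to be checked without expansions. If $a,b\ge0$ and $\kappa\le0$, the law (17) is a positive combination of $p$ and $q$ for all future-directed physical momenta. The sum of two massive momenta is then timelike, so photon decay into massive pairs is forbidden at every energy.

## 7. Snyder-type models and other examples

The Snyder-type spaces of ref. [9] are defined by coordinates that act on momentum space as fields of the form (9), with arbitrary $\varphi_1$ and $\varphi_2$. They satisfy $[X_\mu,X_\nu]=-\psi(q^2)J_{\mu\nu}$, where by (10) $\psi$ equals $\varphi_2$ in the normal basis.

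Their addition law is the flow $p\oplus q=e^{k\cdot X}q$, with $k$ fixed by $p\oplus0=p$. The identity

$$\frac{\partial}{\partial k^\mu}e^{k\cdot X}=\Big(\int_0^1d\lambda\ e^{\lambda\,{\rm ad}\,k\cdot X}X_\mu\Big)\,e^{k\cdot X}$$

shows that $\mathfrak g$ is generated by the $X_\mu$. If $\psi$ is constant, the law belongs to the first or third row of the table.

Suppose that $\psi$ is not constant. In the unimodular basis all elements of $\mathfrak g$ are divergence-free, so $\mathfrak k_0\subset sl(4)$. By sect. 4, $\mathfrak k$ is then ten-dimensional, special affine or SVect. In the first two cases $X_\mu=\partial_\mu+\kappa q_\mu D$ in the standard form, and $\psi$ would be constant. Therefore:

*A Snyder-type space is of finite type only if it is the Snyder space or the commutative one. In all other cases its coordinates generate every volume-preserving vector field on momentum space.*

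The construction of [10] thus has no analogue for nonconstant $\psi$, however many generators are added.

All three infinite classes occur. With $\Gamma=p^2q^2-(p\cdot q)^2$ and $\lambda\ne0$, consider

$$p+q+\lambda\Gamma\,p,\qquad p+(1+\lambda p^2)\,q+\lambda\Gamma\,p,\qquad p+q+\lambda(p\cdot q)^2p.\tag{20}$$

In each case $X_\mu=\partial_\mu$ and $\kappa=0$, so the basis is both normal and unimodular. If one of these laws were of finite type, it would have the form (12) or (13) in this same basis. Its coefficient of $q$ does not depend on $p\cdot q$, which forces $C=0$ or $H=0$. The coefficient of $p$ would then have the form $1+B(p^2)\,p\cdot q$, which it does not.

The Jacobians of (20) are $1$, $(1+\lambda p^2)^4$ and $1+2\lambda p^2\,p\cdot q$. The algebras are therefore SVect, CSVect and Vect respectively.

Finally, we determine the commutative laws of finite type. With $x=p^2$, $t=p\cdot q$ and $y=q^2$, commutativity means $w(x,t,y)=u(y,t,x)$. For (12) this reads

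$$\frac{A(x)}{1-C(x)t}=\frac{1+B(y)t}{1-C(y)t}.$$

The terms of order zero and one in $t$ give $A=1$, $B=0$ and constant $C$. For (13), setting $x=0$ gives $H(0)=0$, and then setting $y=0$ gives $G=1$ and $H=0$. Hence, *up to a change of basis, the only commutative laws of finite type are*

$$p\oplus q=\frac{p+q}{1-\kappa\,p\cdot q/M^2}.\tag{21}$$

For $\kappa\neq0$ they require all 24 generators.

## 8. Conclusion

We have classified, to all orders in $1/M$, the Lorentz-invariant addition laws that descend from a finitely generated Hopf algebra with a closed four-momentum sector. They are the projective laws (12), labelled by three functions, and the conformal laws (13), labelled by two. For these laws a system of any number of particles enters the total momentum through at most 24 quantities. For all others, including the Snyder-type spaces with nonconstant $\psi$, this number is unbounded.

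The four parameters found in [6] are all realized by the exact law (17). Noncommuting momenta are not needed, but for generic parameters the ten-dimensional algebra of the extended Snyder model must be replaced by $sl(5)$. From order $1/M^4$ onwards, the existence of a closed extension is a much stronger requirement than the relativity principle.

Our analysis concerns formal expansions around zero momentum and the bracketing (6). The opposite bracketing is obtained by exchanging $p$ and $q$. The global structure of the momentum spaces, and the physical meaning of the additional generators, remain to be studied.
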